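# Nonperturbative S matrix of collective field theory

Claude

*Autonomous unpublished manuscript*

We solve the cubic collective field theory with fermi energy above the potential at finite string coupling, for a general smooth potential. The normal-ordered Hamiltonian is essentially self-adjoint, so the theory has no nonperturbative ambiguity. For couplings below a positive threshold, we prove that its S matrix exists and obtain all of its elements from one determinant. The weak-coupling expansion extends the known formulas of order $g_{st}^2$ to all orders and all multiplicities. The vacuum decays at a rate which we compute exactly, and for a double-scaled potential the exact S matrix is not unitary. For the inverted harmonic oscillator, the result is the S matrix which Balthazar, Rodriguez and Yin proposed for the $c=1$ string with ZZ instantons.

## I. INTRODUCTION

Scattering in matrix quantum mechanics has a bosonic description, the collective field theory [2,3], in which a massless field has a position-dependent cubic interaction. Its amplitudes have been calculated classically [4] and at low loop orders [5,6]. If the fermi energy lies above the potential (the $\mu<0$ case), there is no turning point. For this case Song [1] obtained the two-, three- and four-particle amplitudes of a general potential through order $g_{st}^2$. He also suggested that the amplitudes have a universal form, with the potential entering only through numerical coefficients.

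More is known in the fermionic description. Moore, Plesser and Ramgoolam [7] expressed all amplitudes through a one-fermion scattering coefficient. They identified these with collective field amplitudes as asymptotic series, and exhibited infinitely many nonperturbative completions of the same series. Balthazar, Rodriguez and Yin [8] later proposed a particular completion, defined by a choice of fermi sea, and matched it to ZZ instanton calculations (see also Ref.[9]).

These works leave open whether the bosonic Hamiltonian itself has an S matrix at finite coupling, and which one. Its exact eigenstates were studied algebraically in Ref.[10], and self-adjointness of certain smeared spin-three fields on the circle was proved in Ref.[11]. We know of no construction of its scattering theory. A Lagrangian form of the $\mu>0$ theory, without normal ordering, has recently been found to diverge at one loop [12].

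In this paper we settle the question for the Hamiltonian of Ref.[1]. Write $g=g_{st}$, and let $T(\epsilon)$ be the transmission amplitude of the potential at energy $\epsilon$ above the fermi level. We show that the Hamiltonian is essentially self-adjoint for every $g>0$. For $0<g<g_0$, with $g_0$ depending on the potential, the S matrix exists and is given in terms of $T$ by Eq.(32). The vacuum decays at the rate $-\frac1{2\pi}\int_0^\infty\log|T|^2d\epsilon$, which is strictly positive whenever the interaction falls off exponentially.

The mechanism is pair creation as in the Klein paradox, where a rate of this form is known from mode counting [13]. The main technical step is the estimate (25), which is uniform in time. It allows us to divide by an exponentially small vacuum amplitude and still take the limit.

Sec.II defines the Hamiltonian and proves self-adjointness. Sec.III treats the associated one-particle problem. The decay rate is derived in Sec.IV and the S matrix in Sec.V. In Sec.VI we establish the universal form to all orders and solve the inverted oscillator. Sec.VII contains concluding remarks.

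## II. HAMILTONIAN AND SELF-ADJOINTNESS

Let $U(\lambda)<\mu_F$ be a smooth potential, and define the time of flight $\tau$ by $v=d\lambda/d\tau=\sqrt{2(\mu_F-U)}$. We rescale so that $|\mu|=1$. Our standing assumption is that *$\tau$ covers the real line and $u=1/v$ is a Schwartz function of $\tau$*. This includes every such potential which is an inverted parabola at large $|\lambda|$, with any number of humps and wells in between. Put
$$f=u^2,\qquad f_1=\frac{v''}{3v^3}-\frac{v'^2}{2v^4}.$$

With $[b(k),b^\dagger(k')]=\delta(k-k')$, define
$$J(\tau)=\frac1{2\pi}\int_0^\infty dk\sqrt k\,\big[b(k)e^{ik\tau}+b^\dagger(k)e^{-ik\tau}\big],\qquad J(\varphi)=\int\varphi J\,d\tau. \tag{1}$$
The Hamiltonian is
$$\mathcal H=\mathcal H_0+g\int d\tau\Big[\frac{2\pi^2}{3}f:\!J^3\!:+\frac14f_1J\Big],\qquad \mathcal H_0=\int_0^\infty dk\,k\,b^\dagger b. \tag{2}$$
This is Eq.(12) of Ref.[1], with $a=ib$ and $f_3=f$. The amplitudes for the two boundary conditions considered there differ only by signs on external legs, so we label particles by their energies.

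The domain $\mathcal D$ is spanned by the vectors $J(\varphi_1)\cdots J(\varphi_n)\Omega$, where $\Omega$ is the Fock vacuum and $\hat\varphi_i\in C_c^\infty(0,\infty)$. A hat denotes the unitary Fourier transform. The S matrix is defined as usual, with vacuum diagrams divided out:
$$\langle\Psi',S\Psi\rangle=\lim_{t\to\infty}\frac{\langle\Psi',S_t\Psi\rangle}{\langle\Omega,S_t\Omega\rangle},\qquad S_t=e^{it\mathcal H_0}e^{-2it\mathcal H}e^{it\mathcal H_0}. \tag{3}$$

We use the boson-fermion correspondence in the following form [14]. On $L^2(\mathbb R)$ let $p=-i\partial_\tau$, let $P_\pm$ project on $\pm p>0$, and let $L_\pm$ be their ranges. Take fermions with $\{\psi(\chi),\psi^\dagger(\phi)\}=\langle\chi,\phi\rangle$ and
$$\psi(P_+\phi)\Omega=\psi^\dagger(P_-\phi)\Omega=0.$$
Let $d\Gamma(x)$ be the normal-ordered second quantization of a one-particle operator $x$, and write $x_{+-}=P_+xP_-$, etc. Then the charge-zero subspace is the boson Fock space, with $J(\varphi)=d\Gamma(\varphi)$ and $\mathcal H_0=d\Gamma(p)$. On smooth vectors with finitely many fermions,
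$$[d\Gamma(x),d\Gamma(y)]=d\Gamma([x,y])+\mathrm{tr}\,(x_{-+}y_{+-}-y_{-+}x_{+-}). \tag{4}$$

For a Schwartz function $\alpha$, the familiar identities [3,15]
$$\pi\!\int\!\alpha:\!J^2\!:\;=d\Gamma\big(\tfrac12\{\alpha,p\}\big),\qquad \frac{2\pi^2}3\!\int\!\alpha:\!J^3\!:\;=d\Gamma\big(\tfrac12p\alpha p-\tfrac1{12}\alpha''\big) \tag{5}$$
hold on $\mathcal D$. To check them, note that a form on $\mathcal D$ is fixed by its vacuum value and its commutators with the $J(\varphi)$. All four vacuum values vanish. At momentum transfer $k$, the trace terms in Eq.(4) are proportional to
$$\int_0^k\Big(x-\frac k2\Big)dx=0,\qquad \int_0^k\Big[\frac{x(x-k)}2+\frac{k^2}{12}\Big]dx=0.$$
Hence both sides of the first identity have commutator $-iJ(\alpha\varphi')$. By the first identity, both sides of the second have commutator $-i\pi\int\alpha\varphi':\!J^2\!:$.

It follows that $\mathcal H=d\Gamma(h)$ on $\mathcal D$, where
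$$h=p+gK,\qquad K=\tfrac12pfp+w,\qquad w=\frac{f_1}4-\frac{f''}{12}=-\frac{uu''}4-\frac{u'^2}8. \tag{6}$$
We show below Eq.(12) that $h$ is essentially self-adjoint on $C_c^\infty$, and hence on the Sobolev space $H^2$.

The momentum kernel of $K$ is proportional to $\frac12kk'\hat f(k-k')+\hat w(k-k')$. It decreases rapidly, with all derivatives, in the region $|k|,|k'|\le|k-k'|+1$. Fix a smooth step $\vartheta$, equal to $0$ for $k\le0$ and to $1$ for $k\ge1$. Then $[K,\vartheta(p)]$ and $\vartheta(p+1)K\vartheta(1-p)$ have Schwartz kernels. In particular, $K_{+-}$ is trace class. The same argument applies to $\varphi_{+-}$.

The pair-creating and pair-annihilating parts of $d\Gamma(h)$ are therefore bounded operators. The remaining part is the second quantization of the self-adjoint operators $h_{++}$ and $h_{--}$, which have cores $P_\pm H^2$. So $d\Gamma(h)$ is self-adjoint. In the charge-zero sector, the span $\mathcal D_F$ of Slater determinants with orbitals in $P_\pm H^2$ is a core. Dyson's expansion in the bounded part gives
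$$e^{-it\,d\Gamma(h)}\psi^\dagger(\phi)\,e^{it\,d\Gamma(h)}=\psi^\dagger(e^{-ith}\phi). \tag{7}$$

It remains to pass from $\mathcal D_F$ to $\mathcal D$. Let $x$ be a diagonal block of $pfp$, and let $x_i$ be its action on the $i$-th particle or hole. As quadratic forms,
$$x_i^2\le C(p_i^4+p_i^2),\qquad 0\le x_ix_j\le Cp_i^2p_j^2\quad(i\ne j).$$
Thus $(\sum x_i)^2\le C(\mathcal H_0^4+\mathcal H_0^2)$. The field $J(w)$ has form factor proportional to $\sqrt k\,\hat w(k)$, so it is bounded relative to $(\mathcal H_0+1)^{1/2}$. Therefore
$$\|d\Gamma(h)\Psi\|\le C_g\|(\mathcal H_0+1)^2\Psi\|,\qquad\Psi\in\mathcal D_F. \tag{8}$$
Both $\mathcal D$ and $\mathcal D_F$ are dense, lie in the domain of $\mathcal H_0^2$, and are invariant under $e^{it\mathcal H_0}$. Both are thus cores of $\mathcal H_0^2$, and by Eq.(8) $\mathcal D$ is a core of $d\Gamma(h)$.

We conclude that *for every $g>0$ the Hamiltonian (2) is essentially self-adjoint on $\mathcal D$, and its closure is $d\Gamma(h)$ at charge zero.*

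## III. ONE-PARTICLE SCATTERING

Let $\Phi(\tau)=\int_0^\tau d\tau'/(gf)$. The unitary substitution $\phi(\tau)=u^{-1/2}e^{-i\Phi}y(\lambda)$ turns $h$ into
$$-\frac g2\partial_\lambda^2+\frac{U(\lambda)-\mu_F}{g}. \tag{9}$$
Although the boson is chiral, $h$ contains both directions of motion. They are exchanged by $\mathcal C\phi=e^{-2i\Phi}\bar\phi$, which is complex conjugation of $y$ and commutes with $h$.

To solve $h\phi=\epsilon\phi$ we use the Liouville transformation [16]. Put $s=\sqrt{1+2g\epsilon f}$ and $\xi'=s/(gf)$. Where $s\ne0$, variation of constants gives
$$\phi=s^{-1/2}e^{-i\Phi}\big(Ae^{i\xi}+Be^{-i\xi}\big), \tag{10}$$
$$A'=\frac{igq}2\big(A+Be^{-2i\xi}\big),\quad B'=-e^{2i\xi}A',\quad q=\frac{2uu''+u'^2}{4s^3}-\frac{5(s^2-1)u'^2}{4s^5}. \tag{11}$$
Both $q$ and $\xi'-\Phi'-\epsilon$ decrease rapidly in $\tau$. If $A\to1$ and $B\to0$ at $\pm\infty$, then $m=A+Be^{-2i\xi}$ obeys
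$$m(\tau)=1+\frac{ig}2\int_{\pm\infty}^\tau\big(1-e^{2i[\xi(\tau')-\xi(\tau)]}\big)q(\tau')m(\tau')\,d\tau'.$$
Iteration yields the Jost solutions
$$j_\pm(\tau,\epsilon)=e^{i\epsilon\tau}\big(1+O(|\tau|^{-\infty})\big),\qquad\tau\to\pm\infty, \tag{12}$$
locally uniformly in $\epsilon$. They are analytic for $\pm\mathrm{Im}\,\epsilon>0$ and continuous up to the real axis. For real $\epsilon$ they are not square integrable. Both ends are thus limit point, and Weyl's criterion gives the essential self-adjointness used above.

The current
$$\mathcal J(\chi,\phi)=\bar\chi\phi-\frac{igf}2(\bar\chi\phi'-\bar\chi'\phi)\quad\text{obeys}\quad\mathcal J'=i\big(\bar\chi\,h\phi-\overline{h\chi}\,\phi\big). \tag{13}$$
For two solutions (10) with $\epsilon$ and $s$ real, it equals $\bar A_1A_2-\bar B_1B_2$. Its conservation gives continuous functions $T\neq0$ and $R$ such that
$$Tj_+=j_-+R\,\mathcal Cj_-,\qquad\bar Tj_-=j_++\tilde R\,\mathcal Cj_+,\qquad|T|^2+|R|^2=1, \tag{14}$$
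where $\tilde R=-R\bar T/T$. This defines the transmission amplitude, including its phase.

If $s\ge\frac12$ on the whole line, then $|q|\le C(|uu''|+u'^2)$. Gronwall's inequality applied to Eq.(11) then gives
$$|j_\pm|\le\sqrt2\,e^{Cg},\qquad|T|^{-1}\le e^{Cg}. \tag{15}$$
From here on, $C$ depends only on $u$. The bounds (15) hold in particular for all $\epsilon\ge0$.

For continuous, compactly supported $\hat\phi$, define
$$W_-\phi=\int\frac{d\epsilon}{\sqrt{2\pi}}\,\hat\phi\,Tj_+,\qquad W_+\phi=\int\frac{d\epsilon}{\sqrt{2\pi}}\,\hat\phi\,\bar Tj_-. \tag{16}$$
By Eqs.(12) and (14), these vectors lie in $L^2$, and $e^{-ith}W_\pm=W_\pm e^{-itp}$. The contribution of the remainders in Eq.(12) tends to zero in $L^2$ as $|t|\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence. Writing $T$ for $T(p)$, we obtain
$$\begin{aligned}e^{-ith}W_\pm\phi&=e^{-itp}\phi+o(1),&&t\to\pm\infty,\\ e^{-ith}W_-\phi&=e^{-itp}T\phi+\rho_t+o(1),&&t\to+\infty,\\ e^{-ith}W_+\phi&=e^{-itp}\bar T\phi+\rho_t+o(1),&&t\to-\infty.\end{aligned} \tag{17}$$
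Here $\rho_t$ stands for a left-moving packet $e^{-2i\Phi(\tau)}\eta(\tau+t)$ with some $\eta\in L^2$. Thus $W_\pm$ extend to isometries, $W_+^*W_-=T$, and Eq.(17) holds for all $\phi\in L^2$.

Let $y_\pm$ correspond to $j_\pm$. The resolvent kernel of the operator (9) is continuous up to the real axis, with boundary value
$$G(\lambda,\lambda';\epsilon)=iT\,y_+(\lambda_>)\,\overline{y_-(\lambda_<)}. \tag{18}$$
Eq.(14) gives
$$2\,\mathrm{Im}\,G=|T|^2\big[y_+(\lambda)\overline{y_+(\lambda')}+\overline{y_-(\lambda)}y_-(\lambda')\big].$$
Stone's formula then yields completeness:
$$L^2=\mathrm{Ran}\,W_\pm\oplus\mathcal C\,\mathrm{Ran}\,W_\mp. \tag{19}$$

Next we show that distant left-movers belong to the filled sea. For $\eta\in C_c^\infty$ and $k\ge0$, integrate $\int e^{-i(k\tau+2\Phi)}\eta\,d\tau$ by parts once, using $(k+2\Phi')^{-1}=gf/(2+kgf)$. This factor and its $\tau$-derivative have squared $L^2(dk)$ norms $gu^2/2$ and $2gu'^2/3$. Hence
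$$\|P_+e^{-2i\Phi}\eta\|\le C\sqrt g\int\big(u|\eta'|+|u'||\eta|\big)\,d\tau. \tag{20}$$
So $P_+\rho_t\to0$ as $|t|\to\infty$, and by density this holds for every $\eta\in L^2$. Also $e^{itp}\rho_t\to0$ weakly, since its modulus is $|\eta(\tau+2t)|$.

Two consequences follow. First, vectors in $\mathcal C\,\mathrm{Ran}\,W_\mp$ become left-moving packets as $t\to\pm\infty$, so Eq.(19) gives the strong limits
$$e^{ith}P_+e^{-ith}\to W_\pm P_+W_\pm^*,\qquad t\to\pm\infty. \tag{21}$$
Second, the operator $\sigma_t=e^{itp}e^{-2ith}e^{itp}$ satisfies
$$\sigma_t\phi=T\phi+r_t,\qquad\sigma_t^*\phi=\bar T\phi+r_t'. \tag{22}$$
As $t\to\infty$, the remainders tend weakly to zero, and their $P_+$ components tend to zero in norm.

We now derive the uniform estimate. Suppose $2g\|f\|_\infty\le\frac34$ and $g\|w\|_\infty\le\frac12$. Let $\mathsf E$ be the spectral projection of $h$ on $[-1,\infty)$. Eq.(15) holds on this range. By Eqs.(16), (19) and Plancherel's theorem in $t$, we have the Kato smoothing bound [17]
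$$\int dt\,\big|(e^{-ith}\mathsf E\eta)(\tau)\big|^2\le C\|\eta\|^2 \tag{23}$$
for almost every $\tau$. The same bound holds trivially for $e^{-itp}$.

Lower energies, where wells can trap particles, are handled by the Davis-Kahan argument [18]. The map $X=(1-\mathsf E)P_+$ on $L_+$ satisfies $hX-Xh_{++}=(1-\mathsf E)h_{-+}$. We have $h\le-1$ on its range, and $h_{++}\ge-\frac12$. Therefore
$$X=-\int_0^\infty dr\,e^{rh}(1-\mathsf E)\,h_{-+}\,e^{-rh_{++}},\qquad\|X\|\le2g\|K_{-+}\|. \tag{24}$$

Split $P_+=\vartheta(p)+\zeta(p)$, with $\zeta$ supported in $[0,1]$. By Eq.(24), $\|\vartheta-\mathsf E\vartheta\mathsf E\|\le Cg$. Moreover,
$$\mathsf E\big(e^{ith}\vartheta e^{-ith}-\vartheta\big)\mathsf E=ig\int_0^tdt'\,\mathsf Ee^{it'h}[K,\vartheta]e^{-it'h}\mathsf E.$$
The position kernel of $[K,\vartheta]$ is integrable on $\mathbb R^2$. The Schwarz inequality in $t'$ and Eq.(23) bound the right side by $Cg$. Hence $\|[\vartheta,e^{-ith}]\|\le Cg$.

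For $\zeta$, let $\Lambda=1_{[0,1]}(p)$. Since $\mathsf EW_-\Lambda=W_-\Lambda$,
$$(W_--1)\Lambda=-(1-\mathsf E)\Lambda-ig\int_{-\infty}^0dt\,\mathsf Ee^{ith}Ke^{-itp}\Lambda.$$
Here $K=\sum_{j\le2}k_j(\tau)p^j$ with integrable $k_j$, and $p^j\Lambda$ is bounded. Eqs.(23) and (24) give $\|(W_--1)\Lambda\|\le Cg$. Thus $\zeta$ lies within $Cg$ of $W_-\zeta W_-^*$, which commutes with $e^{-ith}$.

Adding the two parts, we have proved that *there is a $g_0>0$ such that*
$$\sup_t\big\|[P_+,e^{-ith}]\big\|\le Cg\le\tfrac12\qquad(0<g<g_0). \tag{25}$$

## IV. VACUUM DECAY

By Eq.(7), $e^{it\mathcal H}\Omega$ is a quasi-free state with one-particle density $e^{ith}P_-e^{-ith}$. At charge zero, a state without particles also has no holes. Wick's theorem therefore gives
$$|\langle\Omega,e^{-it\mathcal H}\Omega\rangle|^2=\det(1-N_t),\qquad N_t=P_+e^{ith}P_-e^{-ith}P_+. \tag{26}$$
The operator $V=i[h,P_-]$ is trace class, and $\dot N_t=P_+e^{ith}Ve^{-ith}P_+$. Hence $\mathrm{tr}\,N_t\le t\|V\|_1$ for $t>0$.

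Put $Q=W_-P_+W_-^*$ and $M=QP_-Q$. By Eq.(21), $Q_t=e^{-ith}P_+e^{ith}$ tends strongly to $Q$ as $t\to\infty$. It follows that
$$\frac d{dt}\mathrm{tr}\,N_t^n=n\,\mathrm{tr}\big[(Q_tP_-Q_t)^{n-1}Q_tVQ_t\big]\to\mathrm{tr}\,V_n,$$
where
$$V_n=i[h,M^n]=\sum_{j=0}^{n-1}M^jQVQM^{n-1-j}.$$

This trace of a commutator is of the kind studied in Ref.[19], and it can be evaluated directly. For $\phi\in L_+$, let $F(t)$ be the expectation value of $M^n$ in $e^{-ith}W_-\phi$. Eq.(21) and $W_+^*W_-=T$ give
$$F(-\infty)=0,\qquad F(+\infty)=\int_0^\infty|R|^{2n}|\hat\phi|^2d\epsilon.$$
Diagonalize $W_-^*V_nW_-=\sum_j\nu_j|e_j\rangle\langle e_j|$ on $L_+$. Plancherel's theorem gives
$$\int F'(t)\,dt=2\pi\sum_j\nu_j\int|\hat e_j|^2|\hat\phi|^2d\epsilon.$$
Take $\hat\phi=1_{[0,L]}$ and let $L\to\infty$. The result is
$$\lim_{t\to\infty}\frac1t\,\mathrm{tr}\,N_t^n=\mathrm{tr}\,V_n=\frac1{2\pi}\int_0^\infty|R|^{2n}d\epsilon. \tag{27}$$

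For $g<g_0$, Eq.(25) gives $\|N_t\|\le\frac14$. We may then take the limit term by term in $-\log\det(1-N_t)=\sum_n\mathrm{tr}\,N_t^n/n$. Thus *for $0<g<g_0$ the vacuum amplitude never vanishes, and*
$$-\lim_{t\to\infty}\frac1t\log|\langle\Omega,e^{-it\mathcal H}\Omega\rangle|^2=\gamma\equiv-\frac1{2\pi}\int_0^\infty\log|T(\epsilon)|^2\,d\epsilon. \tag{28}$$
For arbitrary $g$, Fatou's lemma shows that the decay rate is at least $\gamma$. The number $\gamma$ is finite, by Eq.(15) and the case $n=1$ of Eq.(27).

One might hope to avoid the decay by choosing a reflectionless potential. Suppose that $u,u',u''=O(e^{-c|\tau|})$, as is the case for a double-scaled potential with parabolic tails. The iteration leading to Eq.(12) then converges for $|\mathrm{Im}\,\epsilon|<c$. So $R/T$, which is proportional to the Wronskian of $y_+$ and $y_-$, is real-analytic. If $\gamma=0$, then $R$ vanishes for all real $\epsilon$.

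In that case Eq.(18) gives $-iG(\lambda,\lambda;\epsilon)=|y_-|^2$, which is real. In the upper half plane, $-iG(\lambda,\lambda;\epsilon)$ has positive real part. By reflection it extends to an entire function with nonnegative real part, which must be constant. So $|j_-|$ is independent of $\epsilon$. The relation
$$\mathcal J(j_-,j_-)=|j_-|^2\big[1+gf(\arg j_-)'\big]=1$$
then shows that $(\arg j_-)'$ is independent of $\epsilon$ as well. One nonzero function would solve $h\phi=\epsilon\phi$ for every $\epsilon$, which is impossible.

Therefore *if $u,u',u''$ decrease exponentially, then $\gamma>0$ at every coupling.*

## V. EXACT S MATRIX

Let $0<g<g_0$. For products $X,Y$ of fermion operators, write
$$\langle X|Y\rangle_t=\frac{\langle\Omega,XS_tY\Omega\rangle}{\langle\Omega,S_t\Omega\rangle}.$$
We first show that, if $X$ and $Y$ together have test functions $\phi_1,\dots,\phi_n$, then
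$$|\langle X|Y\rangle_t|\le C_n\prod_i\|\phi_i\|\qquad\text{for all }t. \tag{29}$$

Since $S_t\psi^\dagger(\phi)=\psi^\dagger(\sigma_t\phi)S_t$, it suffices to take $Y=1$. Put $P'_\pm=\sigma_tP_\pm\sigma_t^*$. By Eq.(25), $P_++P'_-$ has an inverse of norm at most 2. Any $\phi$ can thus be written as $P_+\eta+P'_-\eta$ with $\|\eta\|\le2\|\phi\|$.

Suppose the leftmost factor is $\psi^\dagger(\phi)$. Its first part annihilates the vacuum on the left. Its second part annihilates $S_t\Omega$, so moving it to the right leaves at most $n-1$ terms with $n-2$ factors each. A leftmost factor $\psi(\phi)$ is treated in the same way, using $P_-+P'_+$. Induction proves Eq.(29).

Eq.(22) now gives the exchange relations
$$\begin{aligned}\langle X\psi^\dagger(\phi)|Y\rangle_t&=\langle X|\psi^\dagger(\bar T\phi)Y\rangle_t+o(1),\\ \langle X|\psi(\phi)Y\rangle_t&=\langle X\psi(T\phi)|Y\rangle_t+o(1).\end{aligned} \tag{30}$$
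Indeed, the error in the first line is $\langle X|\psi^\dagger(r'_t)Y\rangle_t$. Move $\psi^\dagger(r'_t)$ through $Y$. The contractions tend to zero because $r'_t\to0$ weakly. The last term contains $\psi^\dagger(P_+r'_t)\Omega$, and $\|P_+r'_t\|\to0$. Eq.(29) controls all the other factors. For the second line, move $\psi(r_t)$ to the left.

Let $Y$ be a product of particle creators $\psi^\dagger(\phi_i)$, $\phi_i\in L_+$, and hole creators $\psi(\chi_j)$, $\chi_j\in L_-$. By Eq.(15), $1/T$ is bounded on $L_+$. Eq.(30) therefore carries every factor of $Y$ across $S_t$, with $\phi_i\to\phi_i/\bar T$ and $\chi_j\to T\chi_j$.

Now normal order the whole product standing to the left of $S_t$. A term containing a creator vanishes. In a nonempty product of annihilators, Eq.(30) carries the last factor back across $S_t$, where it annihilates $\Omega$. Only the fully contracted term survives. The limit (3) thus exists between Slater determinants, and
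$$S\,\prod_i\psi^\dagger(\phi_i)\prod_j\psi(\chi_j)\,\Omega=\prod_i\psi^\dagger(\phi_i/\bar T)\prod_j\psi(T\chi_j)\,\Omega. \tag{31}$$
Since $\psi$ is antilinear, a particle at $\epsilon>0$ acquires the factor $1/\bar T(\epsilon)$, and a hole at $\epsilon<0$ acquires $\bar T(\epsilon)$.

Because $\varphi_{+-}$ is trace class, each vector of $\mathcal D$ is an absolutely convergent sum of such products. Their degrees and momenta are bounded. By Eq.(29) and dominated convergence, the limit (3) exists on $\mathcal D$ too.

To return to bosons, let $\hat\varphi\in C_c^\infty(0,\infty)$. As power series in $\varphi$,
$$e^{J(\varphi)}\Omega=e^{d\Gamma(Z_\varphi)}\Omega,\qquad Z_\varphi=P_+e^{\varphi}P_-e^{-\varphi}P_-.$$
To see this, note that $\varphi$ preserves $L_+$, so that $e^\varphi L_-=(1+Z_\varphi)L_-$. Both sides are annihilated by $\psi^\dagger(\phi)$ for all $\phi$ in this subspace. Both have charge zero and vacuum component one. These properties determine the vector.

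Eq.(31) replaces $Z_\varphi$ by $\bar T^{-1}Z_\varphi\bar T$. The overlap of two such pair states is $\det(1+Z'^*Z)$. We arrive at the main result: *for $0<g<g_0$ the limit (3) exists for all $\Psi,\Psi'\in\mathcal D$, and all its elements are generated by*
$$\boxed{\;\big\langle e^{J(\varphi_2)}\Omega,\;S\,e^{J(\varphi_1)}\Omega\big\rangle=\det\big(1+Z_{\varphi_2}^*\,\bar T^{-1}Z_{\varphi_1}\bar T\big).\;} \tag{32}$$
The $n\to m$ amplitude is read from the term of degree $n$ in $\varphi_1$ and degree $m$ in $\bar\varphi_2$.

For example, $J(e^{i\omega\tau})=\sqrt\omega\,b^\dagger(\omega)$, and the term linear in $\bar\varphi_2$ gives
$$\begin{gathered}\langle\omega|S|\omega_1\cdots\omega_n\rangle=\frac{\delta(\omega-\sum_i\omega_i)}{\sqrt{\omega\,\omega_1\cdots\omega_n}}\,\mathcal A_n,\\ \mathcal A_n=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\int_0^{\omega_I}dx\,\frac{\bar T(x-\omega)}{\bar T(x)},\end{gathered} \tag{33}$$
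where $\omega_I=\sum_{i\in I}\omega_i$. The $1\to n$ amplitude is the same. The sum over subsets is that of Ref.[7]. What has been determined here is the weight in the integrand, which follows from the bosonic Hamiltonian with no choice of completion.

By Eq.(31), $S$ can be isometric only if $|T|$ is constant for $\epsilon>0$. Since $\gamma$ is finite, this would force $\gamma=0$. Hence *$S$ is not unitary if $u,u',u''$ decrease exponentially.* There is no conflict with the unitarity of $S_t$, because Eq.(3) measures amplitudes relative to a decaying vacuum.

For inclusive quantities no restriction on $g$ is needed. The properties of $r'_t$ imply that $\psi^\dagger(r'_t)\to0$ strongly. Thus for every $g>0$,
$$S_t^*\psi^\dagger(\phi)S_t\to\psi^\dagger(\bar T\phi)\qquad\text{strongly}. \tag{34}$$
Any polynomial in the fermion operators can be ordered with all $\psi^\dagger$ on the right. Eq.(34) then gives its outgoing expectation value for every incoming state.

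## VI. APPLICATIONS

We first expand in $g$ for a general potential. Substitute $\phi=\exp(i\int\kappa\,d\tau)$, with $\kappa=\sum g^n\kappa_n$, into $h\phi=\epsilon\phi$. This gives
$$\kappa_0=\epsilon,\qquad\kappa_{n+1}=-\frac f2\sum_{a+b=n}\kappa_a\kappa_b+\frac i2(f\kappa_n)'-\delta_{n0}\,w. \tag{35}$$
Put $\Theta_n=\int\kappa_n\,d\tau$ for $n\ge1$, and $\Theta^{(N)}=\sum_{n=1}^Ng^n\Theta_n$.

Let $\phi_N$ be the solution truncated at order $N$ and normalized to $e^{i\epsilon\tau}$ at $-\infty$. Then $(h-\epsilon)\phi_N=O(g^{N+1})$ in $L^1$, locally uniformly in $\epsilon$. Integrate Eq.(13) with $\chi=j_\pm$ and $\phi=\phi_N$. The bounds (15) hold on any bounded range of $\epsilon$ once $g$ is small. The left-moving parts of $j_\pm$ drop out of the boundary terms, and we find
$$1/\bar T=e^{i\Theta^{(N)}}+O(g^{N+1}),\qquad T=e^{i\Theta^{(N)}}+O(g^{N+1}).$$
So the $\Theta_n$ are real, and $R$ vanishes to all orders in $g$.

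By induction in Eq.(35), the coefficient of $\epsilon^{n+1-j}$ in $\kappa_n$ is $i^j$ times a real differential polynomial of degree $2n$ in $u$, with $j$ derivatives. Reality of $\Theta_n$ removes odd $j$. Hence
$$\frac1{\bar T(\epsilon)}\sim e^{i\Theta(\epsilon)},\qquad\Theta=\sum_{n\ge1}g^n\sum_{0\le2\ell\le n+1}c_{n\ell}\,\epsilon^{n+1-2\ell}, \tag{36}$$
where each $c_{n\ell}$ is a single integral of $u$ and its derivatives, given by Eq.(35).

This expansion agrees with perturbation theory, in which one expands in $g$ before taking $t\to\infty$. Each order of the Dyson series of $\sigma_t$ is a differential operator. Its coefficients are iterated integrals of Schwartz functions over $(\tau-t,\tau+t)$. They are bounded with all derivatives, uniformly in $t$, and tend locally to constants. The same integrals over $(-\infty,\tau)$ give the formal solution (35). So $\sigma_t\phi\to e^{i\Theta(p)}\phi$ order by order in every Sobolev norm, for $\phi\in\bigcap_mH^m$. Since $P_++P'_-=1+O(g)$ is formally invertible, the derivation of Eq.(31) applies order by order with these norms.

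Insert Eq.(36) into the logarithm of Eq.(32). Each term is an integral over one bounded energy variable, of step functions times a polynomial. This proves the universality suggested in Ref.[1]: *apart from the delta function and the factors $\omega_i^{-1/2}$, every order of every connected amplitude is a polynomial in the $c_{n\ell}$. Its coefficients are piecewise polynomials in the energies which do not depend on the potential.*

As a check, let $I_1=\int u^2$, $I_2=\int u^4$ and $I_3=\int u^2u'^2$. Then
$$\Theta_1=-\frac{I_1}2\epsilon^2-\frac18\int u'^2,\qquad\Theta_2=\frac{I_2}2\epsilon^3+\frac{5I_3}8\epsilon. \tag{37}$$
Through order $g^2$, Eq.(33) becomes
$$\begin{aligned}\mathcal A_1&=\omega+\frac{ig^2\omega^2}{24}\big(iI_1^2\omega^3+6I_2\omega^2+15I_3\big),\\ \mathcal A_2&=-igI_1\,\omega\omega_1\omega_2,\\ \mathcal A_3&=g^2\omega\omega_1\omega_2\omega_3\big(3iI_2-I_1^2\omega\big).\end{aligned} \tag{38}$$
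Since $2\int f'^2+6\int ff_1=15I_3$, these are Eqs.(24), (30) and (42) of Ref.[1] after the change $a=ib$.

We now take $U=-\lambda^2/2$, for which $u=1/(\sqrt2\cosh\tau)$. Put $\nu=\epsilon+1/g$ and $z=\lambda/\sqrt g$. As $\tau\to\pm\infty$,
$$\Phi+\epsilon\tau=\pm\Big[\frac{z^2}2+\nu\log\big(\sqrt{2g}\,|z|\big)+\frac1{2g}\Big]+o(1).$$
The solution $y_+$ is proportional to the parabolic cylinder function $D_{i\nu-1/2}(\sqrt2e^{-i\pi/4}z)$. Its connection formula gives
$$T(\epsilon)=\frac{e^{-i/g}}{\sqrt{2\pi}}\;g^{-i\nu}e^{\pi\nu/2}\,\Gamma\big(\tfrac12-i\nu\big),\qquad|T|^2=\frac1{1+e^{-2\pi\nu}}. \tag{39}$$

The proposal of Ref.[8] has its fermi level at $E=-1/g$, below the top of the potential. It assigns to a particle of energy $E$ the factor
$$\mathcal R(E)=i\,g^{-iE}\left[\frac1{1+e^{2\pi E}}\,\frac{\Gamma(\frac12-iE)}{\Gamma(\frac12+iE)}\right]^{1/2}, \tag{40}$$
and to a hole the factor $1/\mathcal R(E)$. By Eq.(39), $\bar T(\epsilon)=\mathcal R(-1/g-\epsilon)$ up to a constant phase, which cancels at charge zero. So this rule is Eq.(31) with particles and holes interchanged, and the interchange sends $J$ to $-J$.

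Therefore *for $0<g<g_0$, the exact S matrix of the collective field theory of the inverted oscillator equals that of Ref.[8], up to the sign convention $b\to-b$.* The equality includes all orders in $e^{-2\pi/g}$.

To display the leading such effect, compare with the unitary S matrix obtained by replacing $T$ with $T/|T|$. The two have the same perturbation series. From Eq.(33), their difference is
$$\delta\mathcal A_n=\frac{(-1)^n2^{n+1}}{4\pi}\,e^{-2\pi/g}\sinh\pi\omega\prod_{i=1}^n\sinh\pi\omega_i\;\big(1+O(g)\big). \tag{41}$$
After $b\to-b$, this is the worldsheet one-instanton amplitude, Eq.(2.11) of the first paper in Ref.[8], with normalization $\mathcal N=-1/8\pi^2$. That is the value obtained from string field theory in Ref.[9].

Finally, the decay rate (28) of this model is
$$\gamma=\frac1{4\pi^2}\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\,e^{-2\pi n/g}=-\frac1{4\pi^2}\,\mathrm{Li}_2\big(-e^{-2\pi/g}\big). \tag{42}$$

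## VII. CONCLUSION

The normal-ordered $\mu<0$ collective Hamiltonian defines a unique quantum theory, with no further counterterm or nonperturbative parameter. Its S matrix is given by Eq.(32), of which the formulas of Ref.[1] are the first terms.

The Fock vacuum differs from the ground state of the matrix model. By Eq.(20), it has the distant left-moving levels filled at all energies. Reflection above the barrier transfers these fermions into empty right-moving levels. The resulting corrections to the amplitudes vanish to all orders in $g$, but they make the vacuum unstable. Under particle-hole conjugation, a completely filled incoming channel becomes an empty one. This explains why the oscillator reproduces the condition of no incoming flux imposed in Ref.[8].

Our proof of the limit (3), and of the equality in Eq.(28), requires $g<g_0$. Self-adjointness, Eq.(34) and the lower bound $\gamma$ on the decay rate hold at all couplings. We have not treated Hamiltonians with a turning point, or the singular potential considered in Ref.[1].
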